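\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{lmodern,amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathbf A}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\kP}{\mathfrak P}
\newcommand{\kS}{\mathfrak S}
\newcommand{\kV}{\mathfrak V}
\newcommand{\kX}{\mathfrak X}
\newcommand{\sO}{\mathscr O}
\newcommand{\sP}{\mathscr P}
\newcommand{\ci}{\mathscr C^\infty}
\newcommand{\Gal}{\mathrm{Gal}}

\title{Tight approximation as a density property}
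\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the fibration theorem and of the descent theorem of Benoist and Wittenberg for the tight approximation property. We show that this property amounts to the density of rational points among the points with values in rings of meromorphic germs, suitably topologized. Birational invariance and the fibration theorem then follow from Rouch\'e's theorem, without toroidal or Stein geometry. The descent theorem reduces to the case of finite groups, where it follows from Riemann's existence theorem.
\end{abstract}

\maketitle

\section{Introduction}

By Runge's theorem, a function that is holomorphic near a compact subset of a smooth projective complex curve is a uniform limit of rational functions on that subset. It is natural to replace functions with maps to a rationally connected variety, and to work over~$\R$ as well as over~$\CC$.

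Let $B$ be a smooth projective connected curve over~$\R$, let $F=\R(B)$ and let $G=\Gal(\CC/\R)$. Bochnak and Kucharz~\cite{BK} approximated $\ci$ maps from $B(\R)$ to the real locus of a rational variety by algebraic morphisms. Benoist and Wittenberg~\cite{BW} went beyond rational varieties. Theorems \ref{A}--\ref{D} below are theirs, and we keep their lettering.

\begin{thmintro}\label{A}
Let $X$ be a smooth proper rationally connected variety over~$\R$ that is birational to one of the following:
\begin{enumerate}
\item a smooth cubic hypersurface in $\PP^n_\R$, with $n\geq3$;
\item a smooth complete intersection of two quadrics in $\PP^n_\R$, with $n\geq4$;
\item a homogeneous space of a linear algebraic group over~$\R$.
\end{enumerate}
Then every $\ci$ map $B(\R)\to X(\R)$ is a $\ci$ limit of maps induced by morphisms $B\to X$.
\end{thmintro}

They derive this from a study of the following property, which combines Runge approximation with the interpolation of jets.

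\begin{defn}[{\cite[\S\S2.1, 3.2]{BW}}]\label{def}
Let $f:\kX\to B$ be proper and flat, with $\kX$ regular. Consider a $G$-stable open set $\Omega\subset B(\CC)$ containing $B(\R)$, a $G$-equivariant holomorphic section $u:\Omega\to\kX(\CC)$ of~$f$, a finite set $\Sigma\subset\Omega$ and an integer $r\geq0$. The morphism~$f$ satisfies \emph{tight approximation} if, for all such data, there are algebraic sections $s_n:B\to\kX$ that have the same $r$-jets as~$u$ along~$\Sigma$ and converge to~$u$ on~$\Omega$ in the $\ci$ compact-open topology.

A smooth $F$-variety satisfies \emph{tight approximation} if one of its proper regular models does.
\end{defn}

The two main theorems of~\cite{BW} are a fibration theorem and a descent theorem.

\begin{thmintro}\label{B}
Let $g:X\to X'$ be a dominant morphism of smooth $F$-varieties. Suppose that tight approximation holds for~$X'$, and for $g^{-1}(y)$ whenever $y$ is an $F$-point of some fixed dense open subset of~$X'$. Then it holds for~$X$.
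\end{thmintro}

\begin{thmintro}\label{C}
Let $S$ be a linear algebraic group over~$F$, not necessarily connected, and let $Q\to X$ be a left $S$-torsor over a smooth $F$-variety. Suppose that tight approximation holds for the twist ${}_PQ$, for every right $S$-torsor~$P$ over~$F$. Then it holds for~$X$.
\end{thmintro}

Together with a Hasse principle of Scheiderer~\cite{Sch}, they yield:

\begin{thmintro}\label{D}
Tight approximation holds for every homogeneous space of a connected linear algebraic group over~$F$.
\end{thmintro}

Our purpose is to give simpler proofs of these theorems, with no loss of generality. To a compact $G$-stable subsurface $K\subsetneq B(\CC)$ we attach the ring $F_K$ of germs along~$K$ of equivariant meromorphic functions. We topologize it by taking the sets
\[
\{a\in F_K\ :\ |a/h|<1\text{ on }K\},\qquad h\in F^*,
\]
as basic neighbourhoods of~$0$. The size of~$h$ controls uniform approximation and its zeros control jets. Call $K$ \emph{admissible} if it is non-empty and its interior contains~$B(\R)$. The new ingredient of this article is the following criterion.

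\begin{thm}[see Theorem~\ref{density}]\label{introdensity}
A smooth $F$-variety $X$ satisfies tight approximation if and only if $X(F)$ is dense in $X(F_K)$ for every admissible~$K$.
\end{thm}

No model appears in this criterion. Moreover $F_K$ behaves like a finite product of completions of~$F$: it is a finite product of topological fields, $F$ is dense in it, and smooth morphisms induce open maps on $F_K$-points. Birational invariance and Theorem~\ref{B} thus follow from the few lines of argument that are classical for weak approximation (see \cite[Proposition~2.2]{CTG}). In~\cite{BW}, Theorem~\ref{B} rests on the weak toroidalization theorem~\cite{ADK}, on a toroidal smoothening procedure and on equivariant tubular neighbourhoods in Stein manifolds. We need none of these. Resolution of singularities serves only to ensure that the models of Definition~\ref{def} exist.

Theorem~\ref{C} comes down, as in~\cite{BW}, to extending a torsor from~$F_K$ to~$F$. For finite groups we keep the gluing argument of \cite[Lemma~6.4]{BW}, which was inspired by~\cite{CTG}. To reach arbitrary groups, Benoist and Wittenberg use Scheiderer's theorems on Galois cohomology, the cohomological dimension of fields of meromorphic functions, and a description of the orderings of these fields. We replace all three with a reduction of the structure group to a finite subgroup. Such reductions are due to Chernousov, Gille and Reichstein~\cite{CGR}; see also \cite{BS,Bri}, and \cite{LA} for their use in weak approximation. We prove the version that we need.

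Our topology is an archimedean analogue of the topology on the fraction field of a henselian local domain~$R$ defined by the sets~$hR$ (see \cite{Pop} and \cite[\S8]{DWY}). The rescaling in Proposition~\ref{open} is the device behind Newton's lemma and Tougeron's implicit function theorem. Lemma~\ref{converse} is related to the computation for blow-ups in \cite[Lemma~2.1]{BK}.

A recent preprint of Wu~\cite{Wu}, which builds on work of Gournay and of Du, Guo and Xie~\cite{DGX}, obtains tight approximation for all rationally connected varieties. That much more general result uses the Graber--Harris--Starr theorem, deformations of rational curves and a non-linear $\bar\partial$-equation, and it quotes birational invariance from~\cite{BW}. Our arguments are independent of it.

Theorems \ref{B} and~\ref{C} are proved in \S\S\ref{secgerms}--\ref{secdescent}, where no result of \cite{BW} or~\cite{Sch} is used. In \S\ref{secappl} we deduce Theorems \ref{D} and~\ref{A} in the same way as Benoist and Wittenberg, quoting Scheiderer's Hasse principle as they do. We do not revisit their results on real closed ground fields or on the Borel--Haefliger map.

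\subsection{Notation and conventions}
We write $\sigma\in G$ for complex conjugation and $\eta$ for the generic point of~$B$. The curve $B$ need not be geometrically connected, so that complex curves are included.

Varieties are non-empty separated schemes of finite type over a field. They may be reducible. Two varieties are \emph{birational} if they have isomorphic dense open subsets. A morphism is \emph{dominant} if its image is dense and each irreducible component of the source dominates one of the target. A \emph{proper regular model} of a smooth $F$-variety~$X$ is a proper flat morphism $\kX\to B$, with $\kX$ regular, such that $X$ is a dense open subset of~$\kX_\eta$.

If $P$ is a right $S$-torsor over~$F$ and $Q\to X$ is a left $S$-torsor, ${}_PQ$ is the quotient of $P\times Q$ by the action $s\cdot(p,q)=(ps^{-1},sq)$.

By the Cauchy estimates, the convergence in Definition~\ref{def} is the same as uniform convergence on compact subsets of~$\Omega$.

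\section{Fields of meromorphic germs}\label{secgerms}

In this section we define the topological ring~$F_K$ and establish its two basic properties, Propositions \ref{runge} and~\ref{open}.

\subsection{The topology}
A \emph{region} is a $G$-stable compact $\ci$ surface with boundary $K\subset B(\CC)$, distinct from $\varnothing$ and from $B(\CC)$. It is \emph{admissible} if its interior contains $B(\R)$. Its \emph{pieces} are the finitely many regions $C\cup\sigma(C)$, where $C$ is a connected component of~$K$.

Let $\Omega\supset B(\R)$ be a $G$-stable open set, distinct from $\varnothing$ and $B(\CC)$. Every compact subset of~$\Omega$ lies in the interior of an admissible region contained in~$\Omega$. Indeed, one can take $\{\chi\geq c\}$, where $\chi$ is a $G$-invariant $\ci$ function with compact support in~$\Omega$, equal to~$1$ on a large enough compact set, and $c\in(0,1)$ is a regular value.

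For a region~$K$, let $F_K$ be the $F$-algebra of germs along~$K$ of meromorphic functions~$a$ with $a\circ\sigma=\bar a$. It is the product of the fields $F_{K_j}$ attached to the pieces $K_j$ of~$K$. Set
\[
\|a\|=\sup_K|a|\in[0,\infty],\qquad D=\{a\in F_K:\|a\|<1\}.
\]
Thus $\|a\|$ is finite exactly when $a$ has no pole in~$K$.

\begin{lem}\label{absorb}
Given $a_1,\dots,a_n\in F_K$, there is $h\in F^*$ with $\|ha_i\|<1$ for all~$i$. One may also require $h$ to vanish to at least a given order at finitely many given points of~$K$.
\end{lem}

\begin{proof}
Pick a closed point $\infty\in B$ outside~$K$. On the affine curve $B\setminus\{\infty\}$, take a non-zero regular function vanishing to high order at the given points and at the finitely many poles of the $a_i$ in~$K$. Multiply it by a small positive constant.
\end{proof}

\begin{lem}\label{topology}
The sets $hD$, for $h\in F^*$, form a basis of neighbourhoods of~$0$ for a ring topology on~$F_K$. It is the product of the topologies of the $F_{K_j}$. Each $F_{K_j}$ is a Hausdorff topological field whose non-empty open subsets are infinite.
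\end{lem}

\begin{proof}
We have $D=-D$, $\frac12D+\frac12D\subset D$ and $D\cdot D\subset D$. Given $a\in F_K$ and $h_1,h_2\in F^*$, Lemma~\ref{absorb} provides $h\in F^*$ with $hD\subset h_1D$ and $ahD\subset h_2D$. The first two assertions follow.

Now let $K$ have one piece. If $\|a\|<\frac12$, then $\|((1+a)^{-1}-1)/h\|\leq2\|a/h\|$. Hence inversion is continuous at~$1$, and therefore on~$F_K^*$. If $a\neq0$ and $\|h/a\|<1$, then $a\notin hD$, so the topology is Hausdorff. Finally $hD$ contains $ch$ for all $c\in(-1,1)$.
\end{proof}

The points of a variety over a Hausdorff topological field carry a natural topology, defined by the coordinates on affine open subsets. Morphisms induce continuous maps, open immersions induce open embeddings, and products of varieties receive the product topology. For an $F$-variety~$X$, this topologizes $X(F_K)=\prod_jX(F_{K_j})$, in which $X(F)$ embeds diagonally.

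\subsection{Runge's theorem}
We use Runge's theorem in the following form \cite[Satz~1]{KT}: on a compact Riemann surface, a function holomorphic near a compact subset is a uniform limit, on this subset, of global meromorphic functions.

\begin{prop}\label{runge}
The field $F$ is dense in $F_K$.
\end{prop}

\begin{proof}
Let $a\in F_K$ and $h\in F^*$. By the Riemann--Roch theorem, poles outside~$K$ being allowed, there is a meromorphic function $\rho$ on $B(\CC)$ such that $a/h-\rho$ is holomorphic near~$K$. Applying Runge's theorem to $a/h-\rho$, we find a meromorphic function $\psi$ on $B(\CC)$ with $\sup_K|a/h-\psi|<1$. This inequality persists if we replace $\psi$ with $(\psi+\overline{\psi\circ\sigma})/2$, which belongs to~$F$. Then $h\psi\in a+hD$.
\end{proof}

\subsection{Smooth morphisms}

\begin{prop}\label{open}
A smooth morphism $X\to X'$ of $F$-varieties induces an open map $X(F_K)\to X'(F_K)$.
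\end{prop}

\begin{proof}
We may assume that $K$ has one piece. A smooth morphism is locally an \'etale morphism followed by a projection $\A^n\times X'\to X'$. An \'etale morphism with affine target~$Y$ is locally the projection to~$Y$ of an open subset of $\{p=0,\ \partial p/\partial t\neq0\}\subset\A^1\times Y$, for some $p\in\sO(Y)[t]$ (see \cite[17.11.4, 18.4.6]{EGA}). It therefore suffices to prove the following continuity of simple roots.

\emph{Let $p\in F_K[t]$ have degree $\leq d$ and a simple root $t_0\in F_K$, and let $h_0\in F^*$. Every $q\in F_K[t]$ of degree $\leq d$ whose coefficients are close enough to those of~$p$ has a root in $t_0+h_0D$.}

Write $p(t_0+t)/p'(t_0)=t+\sum_{j=2}^da_jt^j$. By Lemma~\ref{absorb}, choose $h\in F^*$ with $\|h/h_0\|<1$, $\|h\|<1$ and $\|ha_j\|<1/d$ for all~$j$. Define $c_0,\dots,c_d\in F_K$ by
\[
\frac{q(t_0+ht)}{h\,p'(t_0)}=t+\sum_{j=0}^dc_jt^j.
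\]
The $c_j$ depend continuously on~$q$. For $q=p$ we have $c_0=c_1=0$ and $c_j=h^{j-1}a_j$ for $j\geq2$, so that $\sum\|c_j\|<1$. This inequality still holds for all $q$ near~$p$. For such a~$q$, the $c_j$ are holomorphic and satisfy $\sum|c_j|<1$ on a $G$-stable neighbourhood of~$K$. For $b$ in this neighbourhood, Rouch\'e's theorem shows that $t+\sum c_j(b)t^j$ has exactly one root $\tau(b)$ in the open unit disc, counted with multiplicity. As this root is simple and unique, $\tau$ is holomorphic and $G$-equivariant. Thus $\tau\in D$, and $t_0+h\tau\in t_0+h_0D$ is a root of~$q$.
\end{proof}

\begin{cor}\label{zariski}
If $V$ is a dense open subset of a smooth $F$-variety~$X$, then $V(F_K)$ is open and dense in $X(F_K)$.
\end{cor}

\begin{proof}
We may assume that $K$ has one piece. Let $W\subset X(F_K)$ be open and non-empty. Shrinking $X$ around a point of~$W$, we may assume that there is an \'etale morphism $\pi:X\to\A^n_F$. Then $\pi(X\setminus V)$ lies in a hypersurface. The set $\pi(W)$ does not, since it is open and hence contains a product of $n$ infinite sets. So $W$ meets $V(F_K)$.
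\end{proof}

\section{Tight approximation and density}\label{secdensity}

The goal of this section is the following precise form of Theorem~\ref{introdensity}.

\begin{thm}\label{density}
Let $f:\kX\to B$ be any proper regular model of a smooth $F$-variety~$X$. Then $f$ satisfies tight approximation if and only if $X(F)$ is dense in $X(F_K)$ for every admissible region~$K$.
\end{thm}

By Corollary~\ref{zariski}, the density condition holds for a smooth variety if and only if it holds for a dense open subset. We may therefore assume that $X=\kX_\eta$, so that $X(F)$ is the set of algebraic sections of~$f$. We fix a metric on $\kX(\CC)$.

\subsection{Points and sections}\label{dictionary}
In this subsection, $K$ is a region with one piece.

The points of $X(F_K)$ are the germs along~$K$ of $G$-equivariant holomorphic sections of~$f$. Indeed, given such a germ~$u$, the Zariski closure $Z$ of $u(K)$ in the $\R$-scheme~$\kX$ is irreducible by the identity theorem. Pulling back rational functions gives an $F$-embedding $\R(Z)\to F_K$, hence a point $x\in X(F_K)$. Conversely, the affine coordinates of a point~$x$ define a section near~$K$ away from finitely many points. It extends across these points by the valuative criterion of properness, applied to rings of convergent power series.

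If $x$ corresponds to~$u$, and if an affine open set $\kV\subset\kX$ meets $u(K)$, then $x\in\kV_\eta(F_K)$ and $t(x)=t\circ u$ for all $t\in\sO(\kV)$. We now fix such a pair $(x,u)$, with $u$ defined on an open set $\Omega\supset K$.

\begin{lem}\label{direct}
Let $\Sigma\subset K$ be finite, let $r\geq0$ and let $\varepsilon>0$. If $x'\in X(F_K)$ is close enough to~$x$, the corresponding section $u'$ has the same $r$-jets as~$u$ along~$\Sigma$ and is within $\varepsilon$ of~$u$ on~$K$.
\end{lem}

\begin{proof}
Cover $K$ with finitely many non-empty compact subsets~$C$, each of which is mapped by~$u$ into an affine open set $\kV\subset\kX$. It is enough to deal with one~$C$. Let $t_1,\dots,t_N$ generate the $\R$-algebra $\sO(\kV)$. By Lemma~\ref{absorb}, choose $h\in F^*$ vanishing to order $>r$ along~$\Sigma$, with $\|h\|$ as small as we wish. The conditions
\[
x'\in\kV_\eta(F_K),\qquad t_i(x')-t_i(x)\in hD\quad(1\leq i\leq N)
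\]
define a neighbourhood of~$x$. When they hold, the $t_i(x')$ are holomorphic near~$C$, so that $u'(C)\subset\kV(\CC)$ by continuity. The functions $t_i\circ u'-t_i\circ u$ are then bounded by $\|h\|$ on~$C$ and vanish to order $>r$ along $\Sigma\cap C$.
\end{proof}

\begin{lem}\label{converse}
For every neighbourhood $W$ of~$x$ in $X(F_K)$, there are a finite set $\Sigma\subset K$ and $r\geq0$ with the following property. If sections $s_n\in X(F)$ have the same $r$-jets as~$u$ along~$\Sigma$ and converge to~$u$ uniformly on compact subsets of~$\Omega$, then $s_n\in W$ for $n\gg0$.
\end{lem}

\begin{proof}
Let $V\subset X$ be an affine open set with $x\in V(F_K)$. Dividing coordinates on~$V$ by an element of~$F^*$, we see that $W$ contains a finite intersection of sets
\[
\{x'\in V(F_K):\|t(x')-t(x)\|<1\},\qquad t\in\sO(V).
\]
We may assume that $W$ is one of these sets.

Fix $b\in K$, and an affine open neighbourhood $\kV\subset\kX$ of $u(b)$ lying over an affine open subset of~$B$. As $\sO(\kV_\eta)$ is a localization of $\sO(\kV)$, there are $p,q\in\sO(\kV)$ with $q(x)\neq0$ such that the subset $\{q\neq0\}$ of $\kV_\eta$ lies in~$V$ and $t=p/q$ on it. Since $q(x)$ is a non-zero element of the field~$F_K$, the function $q\circ u$ has finite order $e\geq0$ at~$b$. Choose a closed disc $\Delta\subset\Omega$ centred at~$b$ such that $u(\Delta)\subset\kV(\CC)$ and $q\circ u$ has no zero in $\Delta\setminus\{b\}$.

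Suppose that the $s_n$ converge to~$u$ and have the same $2e$-jet as~$u$ at~$b$. For $n\gg0$, we have $s_n(\Delta)\subset\kV(\CC)$, and $q\circ s_n$ has exactly $e$ zeros in~$\Delta$ by Rouch\'e's theorem. The jet condition puts all of them at~$b$. In particular $s_n\in V(F)$. The function
\[
t\circ s_n-t\circ u=\frac{(p\circ s_n)(q\circ u)-(p\circ u)(q\circ s_n)}{(q\circ s_n)(q\circ u)}
\]
is holomorphic on~$\Delta$: the denominator has order $2e$ at~$b$ and no other zero, and the numerator has order $>2e$ at~$b$. This function tends to~$0$ uniformly on $\partial\Delta$, hence on~$\Delta$ by the maximum principle.

Finitely many such discs cover~$K$. Let $\Sigma$ be the set of their centres and let $r$ be the largest of the corresponding integers~$2e$.
\end{proof}

\subsection{Proof of the density criterion}

\begin{proof}[Proof of Theorem~\ref{density}]
Assume that $f$ satisfies tight approximation and let $K$ be admissible. A point $x\in X(F_K)$ is given by an equivariant section~$u$ over a $G$-stable neighbourhood of~$K$, which contains $B(\R)$. Given a neighbourhood $\prod W_j$ of~$x$, apply Lemma~\ref{converse} to each piece. Definition~\ref{def}, for the union of the resulting sets~$\Sigma$ and the largest of the integers~$r$, yields an $F$-point in $\prod W_j$.

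Conversely, assume the density condition and let $\Omega$, $u$, $\Sigma$, $r$ be as in Definition~\ref{def}. If $\Omega=B(\CC)$, then $u$ is algebraic by GAGA. If $\Omega=\varnothing$, we may enlarge~$\Omega$ to a pair of small conjugate discs, since $\kX(\CC)\to B(\CC)$ is a submersion at some point. In the remaining case, exhaust $\Omega$ by admissible regions $K^{(n)}\supset\Sigma$. The section $u$ defines a point of $X(F_{K^{(n)}})$. By density and by Lemma~\ref{direct} applied to each piece, some $s_n\in X(F)$ has the same $r$-jets as~$u$ along~$\Sigma$ and is within $1/n$ of~$u$ on~$K^{(n)}$.
\end{proof}

\subsection{Birational invariance}

\begin{cor}\label{birational}
Tight approximation does not depend on the choice of a model, and it is a stable birational invariant of smooth $F$-varieties. It holds for smooth $F$-rational varieties.
\end{cor}

\begin{proof}
The density condition of Theorem~\ref{density} involves no model. It is unaffected by passing to a dense open subset (Corollary~\ref{zariski}) or by replacing $X$ with $X\times\A^n_F$ (Proposition~\ref{runge}). It holds for $X=\mathrm{Spec}(F)$.
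\end{proof}

From now on we use Theorem~\ref{density} without further mention.

\section{The fibration method}\label{secfib}

\begin{proof}[Proof of Theorem~\ref{B}]
By generic smoothness and Corollary~\ref{birational}, we may replace $X'$ with a dense open subset, and $X$ with its inverse image, so that $g$ is smooth and $X_y=g^{-1}(y)$ satisfies tight approximation for all $y\in X'(F)$.

Let $K$ be admissible and let $W\subset X(F_K)$ be open and non-empty. By Proposition~\ref{open}, the set $g(W)$ is open in $X'(F_K)$, so it contains a point $y\in X'(F)$. Then $W\cap X_y(F_K)$ is a non-empty open subset of $X_y(F_K)$, so it contains an $F$-point. Hence $X(F)$ is dense in $X(F_K)$.
\end{proof}

\begin{rmk}
On proper models, a section may cross the critical locus of~$g$. This is the difficulty that toroidal geometry overcomes in~\cite{BW}. In the proof of Proposition~\ref{open}, such crossings only contribute zeros and poles to $p'(t_0)$ and to the~$a_j$, and the choice of~$h$ absorbs them.
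\end{rmk}

\section{The descent method}\label{secdescent}

We shall deduce Theorem~\ref{C} from the following version of \cite[Proposition~6.3]{BW}, which results at once from Lemmas \ref{reduction} and~\ref{finite} below.

\begin{prop}\label{extension}
If $S$ is a linear algebraic group over~$F$ and $K$ is an admissible region, the map $H^1(F,S)\to H^1(F_K,S)=\prod_jH^1(F_{K_j},S)$ is surjective.
\end{prop}

\subsection{Reduction to finite groups}
If a group acts on an affine space over~$\Q$ by affine maps and has a finite orbit, it fixes the barycentre of that orbit. We use this remark twice.

\begin{lem}\label{reduction}
Let $S$ be a linear algebraic group over a field $k$ of characteristic~$0$. Let $E_1,\dots,E_l$ be field extensions of~$k$, and let $\alpha_j\in H^1(E_j,S)$. There is a finite $k$-subgroup $\Gamma\subset S$ such that each $\alpha_j$ comes from $H^1(E_j,\Gamma)$.
\end{lem}

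\begin{proof}
Let $E$ denote any of the~$E_j$. We first reduce to the case where the identity component $S^0$ is a torus. Take a Levi decomposition $S=U\rtimes L$, with $U$ unipotent and $L^0$ reductive \cite[Theorem~7.1]{Mos}. The twisted forms of~$U$ are unipotent, so they have trivial~$H^1$. Hence $H^1(E,S)\to H^1(E,L)$ is injective \cite[I~5.5, III~2.1]{Ser}, and its section $H^1(E,L)\to H^1(E,S)$ is surjective. We may thus assume that $S^0$ is reductive.

A linear algebraic group has a maximal torus defined over its ground field \cite[Theorem~18.2]{Bor}. Let $T\subset S$ be one and let $N$ be its normalizer, so that $N^0=T$. If $P$ is a right $S$-torsor over~$E$, then $P/N$ is the variety of maximal tori of the group $\mathrm{Aut}_S(P)$. It has an $E$-point by the same theorem, which means that $P$ comes from an $N$-torsor. We may thus assume that $S^0=T$.

Let $\mu$ be the torsion subgroup of $T(\bar k)$, and consider the extension
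\[
1\to A\to S(\bar k)/\mu\to\Pi\to1,\qquad A=T(\bar k)/\mu.
\]
Here $\Pi$ is finite and $A$ is a $\Q$-vector space, so $H^2(\Pi,A)=0$. The splittings of the extension therefore form an affine space under the $\Q$-vector space $Z^1(\Pi,A)$. The group $\Gal(\bar k/k)$ acts on it by affine maps with finite orbits, so it fixes a splitting. Let $\Lambda\subset S(\bar k)$ be the inverse image of the image of this splitting. It is a Galois-stable subgroup with $\Lambda\cap T(\bar k)=\mu$ and $\Lambda/\mu=\Pi$.

Embed $\bar k$ in~$\bar E$. As $\mu$ is also the torsion subgroup of $T(\bar E)$, the set $S(\bar E)/\Lambda=T(\bar E)/\mu$ is a $\Q$-vector space. Let $(c_\gamma)$ be a cocycle representing~$\alpha_j$. The formula $\gamma\cdot s\Lambda=c_\gamma\gamma(s)\Lambda$ defines an action of $\Gal(\bar E/E)$ on this vector space, with finite orbits. The action is affine: if $c_\gamma=t\lambda$ with $t\in T(\bar E)$ and $\lambda\in\Lambda$, then $\gamma$ sends the class of $s\in T(\bar E)$ to that of $t\cdot\lambda\gamma(s)\lambda^{-1}$. So there is a fixed point $s\Lambda$. The cocycle $s^{-1}c_\gamma\gamma(s)$ then represents $\alpha_j$ and takes its finitely many values in~$\Lambda$.

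Let $\Gamma\subset\Lambda$ be generated by these values, for all~$j$, and by their conjugates under $\Gal(\bar k/k)$. This group is Galois-stable and finitely generated. Its subgroup $\Gamma\cap\mu$ has finite index, so it is a finitely generated abelian torsion group. Hence $\Gamma$ is finite.
\end{proof}

\subsection{Torsors under finite groups}
Riemann's existence theorem \cite[XII, Th\'eor\`eme~5.1]{SGA1} and Galois descent show that, for a real variety~$Y$, taking complex points is an equivalence between finite \'etale covers of~$Y$ and $G$-equivariant finite topological coverings of $Y(\CC)$.

\begin{lem}\label{finite}
Proposition~\ref{extension} is true when $S$ is finite.
\end{lem}

\begin{proof}
Over each factor of~$F_K$, a finite \'etale $F_K$-scheme is defined by a monic separable polynomial~$p$. The equation $p(b,t)=0$ defines a $G$-equivariant covering of a neighbourhood of~$K$ with finitely many points removed. This construction is compatible with morphisms and products, after shrinking the neighbourhood and removing more points.

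Apply it to an $S$-torsor $P$ over~$F_K$. We obtain an admissible region $K'$ whose interior contains~$K$, a finite $G$-stable set $\Sigma\subset B(\CC)$, a finite \'etale group scheme $\kS$ over $B\setminus\Sigma$ extending~$S$, and a $G$-equivariant $\kS(\CC)$-torsor $\sP$ over $K'\setminus\Sigma$.

Enlarge $\Sigma$ so that it meets every boundary circle of~$K'$. Then $\partial K'\setminus\Sigma$ is a disjoint union of open arcs. An involution of an open arc has a fixed point and $\partial K'\cap B(\R)=\varnothing$, so $\sigma$ exchanges these arcs in pairs. Choosing a section of~$\sP$ over one arc of each pair, we trivialize $\sP$ equivariantly over $\partial K'\setminus\Sigma$. Use this trivialization to glue $\sP$ to the trivial torsor on the other side of~$\partial K'$. By Riemann's existence theorem, the resulting torsor over $B(\CC)\setminus\Sigma$ comes from an $\kS$-torsor $\kP$ over $B\setminus\Sigma$.

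Let $I$ be the finite \'etale $F_K$-scheme of torsor isomorphisms between $P$ and $\kP_\eta\otimes_FF_K$. By construction, the covering attached to~$I$ has a continuous equivariant section. This section is a root of a monic polynomial with meromorphic coefficients, and it is holomorphic away from finitely many points. It has at most polynomial growth at these points, so it is meromorphic. Thus $I(F_K)\neq\varnothing$, and $P$ comes from~$\kP_\eta$.
\end{proof}

\subsection{Proof of the descent theorem}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $K$ be admissible and let $x\in X(F_K)$. View the fibre $Q_x$ as a right $S$-torsor over~$F_K$, through $q\cdot s=s^{-1}q$. By Proposition~\ref{extension}, it comes from a right $S$-torsor $P$ over~$F$. The fibre of ${}_PQ\to X$ above~$x$ is then $(Q_x\times Q_x)/S$, and the diagonal defines an $F_K$-point $y$ of it. By hypothesis, $y$ lies in the closure of ${}_PQ(F)$. By continuity, $x$ lies in the closure of $X(F)$.
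\end{proof}

\section{Applications}\label{secappl}

For completeness, we derive Theorems \ref{D} and~\ref{A}, following \cite[\S\S5.4, 7.1, 7.2]{BW}.

\subsection{Homogeneous spaces}
Scheiderer's Hasse principle \cite[Corollary~6.2]{Sch} asserts that a homogeneous space of a connected linear algebraic group over~$F$ has an $F$-point if it has a point over every real closure of~$F$.

\begin{lem}\label{hasse}
A homogeneous space $X$ of a connected linear algebraic group over~$F$ with $X(F)=\varnothing$ satisfies tight approximation.
\end{lem}

\begin{proof}
It suffices to show that $X(F_K)=\varnothing$ for every admissible~$K$. Each ordering of~$F$ is induced by an ordering of $\R((z))$ through the Laurent expansion $F\to\R((z))$ at some point of $B(\R)$. This map factors through~$F_K$. If $X(F_K)$ were non-empty, $X$ would have a point over a real closed field containing the corresponding real closure of~$F$, hence over that real closure by Tarski's transfer principle. Scheiderer's theorem would then give $X(F)\neq\varnothing$.
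\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
A torus $T$ is a quotient $Q/S$ of a quasi-trivial torus~$Q$. The twists of $Q\to T$ are $Q$-torsors over~$F$. By Hilbert's Theorem~90 they are isomorphic to~$Q$, which is $F$-rational. So $T$ satisfies tight approximation, by Corollary~\ref{birational} and Theorem~\ref{C}.

A connected linear group $H$ is, as a variety, the product of an affine space and a reductive group~$L$. The group $L$ is birational to the variety of pairs $(T,t)$, where $T\subset L$ is a maximal torus and $t\in T$. This variety is fibred in tori over the variety of maximal tori of~$L$, which is $F$-rational \cite[XIV, Th\'eor\`eme~6.1]{SGA3}. By Corollary~\ref{birational} and Theorem~\ref{B}, the group $H$ satisfies tight approximation. By Lemma~\ref{hasse}, so do all $H$-torsors over~$F$.

Let $X$ be a homogeneous space of~$H$. By Lemma~\ref{hasse}, we may assume that $X=S\backslash H$ for a subgroup~$S$. The twists of $H\to X$ are $H$-torsors over~$F$, and Theorem~\ref{C} applies.
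\end{proof}

\subsection{Approximation on the real locus}

\begin{proof}[Proof of Theorem~\ref{A}]
Real-analytic maps are dense among $\ci$ maps \cite[Chapter~2, \S5]{Hir}, and a real-analytic map $B(\R)\to X(\R)$ extends to an equivariant holomorphic map near $B(\R)$. In view of the model $X\times B$, it suffices to prove that $X_F$ satisfies tight approximation. By Corollary~\ref{birational}, we may assume that $X$ itself is as in (1), (2) or~(3).

In case (3), the identity component of the group acts transitively because $X$ is geometrically connected, and Theorem~\ref{D} applies. It also applies to smooth quadrics of positive dimension over~$F$. By Theorem~\ref{B}, it remains to see that in cases (1) and~(2), the variety $X_F$ is birationally fibred in such quadrics over a projective space.

In case (1), a smooth cubic surface cut out on~$X$ by a real linear subspace contains $27$ complex lines, so one of them is real. Projection from this line gives a conic bundle over~$\PP^{n-2}$.

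In case (2), $X_F$ is birational to a fibration over $\PP^1_F$ in quadrics of dimension $n-3$, with smooth generic fibre, provided that $X(F)\neq\varnothing$ \cite[Theorem~3.2]{CTSSD}. This proviso holds if $X(\R)\neq\varnothing$. If $X(\R)=\varnothing$, the original smooth proper variety has no real point either, so there is no map to approximate unless $B(\R)=\varnothing$. Let $C$ be the real conic without real points. A smooth two-dimensional linear section of~$X$ is a geometrically rational surface without real points, hence is birational to $C\times\PP^1$ by a theorem of Comessatti (see~\cite{CT}). So there is a morphism $C\to X$. As $-1$ is a sum of two squares in~$F$ \cite[Satz~22]{Witt}, there is also a morphism $B\to C$, and again $X(F)\neq\varnothing$.
\end{proof}

\end{document}
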